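\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\rc}{{\check r}}
\newcommand{\ec}{{\check e}}
\newcommand{\roc}{{\check\rho}}
\newcommand{\one}{{\mathbf 1}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}
\title[Hurwitz action]{Hurwitz action on tuples of non-Euclidean reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Michel \cite{Michel}, repairing an argument of Humphries \cite{Humphries},
showed that $n$ reflections of $\BR^n$ with a symmetric invertible Cartan
matrix and a finite Hurwitz orbit generate a finite group. The case $n=3$ is in
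\cite{DM}, and degenerate symmetric matrices are studied in \cite{Stefanov}.
What one really wants is the list of all tuples whose orbit is finite up to
conjugacy, since these are the monodromies of the algebraic solutions of the
Schlesinger equations. Without symmetry, such a list is known in rank $2$
\cite{LT,Diarra,CM,LLL,BM}, and hence for triples of reflections
\cite{Boalch}. In higher rank much less is known; see \cite{BLM} for the fixed
points in $\mathrm{PU}(2,1)$.

In this note I give the list for irreducible tuples of reflections of any rank
and any length, with no condition on the Cartan matrix, in two situations: in
characteristic $p>3$ with no further hypothesis, and in characteristic $0$ when
the product of the tuple has an eigenvalue which is not a root of unity.
Besides finite groups, the answer consists of two classical series and twelve
exceptional one-parameter families, the longest of which has eight
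reflections. By middle convolution the result also applies to
pseudo-reflections having a common eigenvalue; it is thus an analogue, in all
ranks, of Diarra's list \cite{Diarra}. I do not settle the case of
characteristic $0$ where all the eigenvalues of the product are roots of unity,
nor that of pseudo-reflections with different eigenvalues.

\subsection{Hurwitz action}
The generator $\sigma_i$ of the braid group $B_n$ acts on $n$-tuples of
elements of a group by replacing $(s_i,s_{i+1})$ with
$(s_{i+1},s_{i+1}^{-1}s_is_{i+1})$. We use freely the following facts
(cf.\ \cite{Humphries,Michel}). A {\it subtuple}, that is, a subsequence, can
be brought unchanged to the front. Two neighbouring runs of consecutive entries
can be exchanged, if one of them is conjugated by the product of the other or
by its inverse, according to the direction. A run can be {\it twisted}, that
is, conjugated by any power of its own product, leaving the other entries
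unchanged. We say that a tuple {\it occurs} if it is a subtuple of some element
of the orbit.

\subsection{Reflections and Cartan matrix}
Let $K$ be an algebraically closed field of characteristic different from $2$
and $3$. The words {\it algebraic} and {\it transcendental} refer to the prime
field, and $\omega$ denotes a primitive cube root of unity. A
{\it pseudo-reflection} is an invertible map $v\mapsto v-\rc(v)r$, with root
$r\ne0$ and coroot $\rc\ne0$. It is a {\it reflection} if $\rc(r)=2$. The
Cartan matrix $C_{ij}=\rc_i(r_j)$ of a tuple is defined up to conjugation by
diagonal matrices. Two entries are {\it adjacent} if
$(C_{ij},C_{ji})\neq(0,0)$, and we put $y(s_i,s_j)=C_{ij}C_{ji}$.

A tuple is {\it irreducible} if it generates an irreducible group. The oriented
graph of the non-zero $C_{ij}$ is then strongly connected. Conversely, a
strongly connected matrix comes from an irreducible tuple, unique up to
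conjugacy: take the columns as roots and the coordinates as coroots. Its class
is determined by the {\it cyclic products}
$C_{i_1i_2}C_{i_2i_3}\cdots C_{i_ki_1}$, and has a representative over the
field they generate (cf.\ \cite{Vinberg}).

\begin{definition}
A tuple has finite orbit if its Hurwitz orbit gives only finitely many classes
of Cartan matrices.
\end{definition}

This passes to subtuples. For an irreducible tuple it means that the orbit is
finite up to conjugacy.

\begin{lemma}\label{integral}
As functions of the Cartan matrix of a tuple of reflections, the cyclic
products are integral over the ring generated by the $y(s,s')$, where $(s,s')$
runs over the pairs which occur.
\end{lemma}
\begin{proof}
We use induction on the length $k\ge3$ of the cycle, and may assume $n=k$.
Exchanging two consecutive entries $s_i,s_j$ replaces $r_j$ by $r_j-C_{ij}r_i$
and $\rc_j$ by $\rc_j-C_{ji}\rc_i$. Up to sign, this changes a cyclic product
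of length $k$ by terms which visit $i$ several times, and these are products of
shorter cyclic products. So we may reorder, and it suffices to treat
$Z=C_{12}C_{23}\cdots C_{k1}$. Let $Z'$ be obtained from $Z$ by exchanging $2$
and $3$. The cyclic product of $(s_1,s_2s_3s_2,s_4,\dots,s_k)$ is $-Z-Z'$ plus
a polynomial in shorter cyclic products, and $ZZ'$ is a product of three
shorter cyclic products.
\end{proof}

Write $C=C_++C_-$, with $C_+$ upper and $C_-$ lower unipotent, and put
$$C^x=C_++xC_-\qquad(x\in K^*).$$
This is the Cartan matrix of a tuple $(g_1,\dots,g_n)$ of pseudo-reflections of
determinant $-x$, and every such tuple arises in this way. The root of
$g_ig_{i+1}g_i^{-1}$ is $r_{i+1}-C_{i,i+1}r_i$ and its coroot is
$\rc_{i+1}-C_{i+1,i}\rc_i$, whatever $x$ is. It follows that $C\mapsto C^x$
commutes with the Hurwitz action. This is Katz's middle convolution, in the
form given in \cite{DR,Boalch}.

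\subsection{Coxeter element}
Let $c=s_1\cdots s_n$. When the roots form a basis we have $c=-C_+^{-1}C_-$ by
\cite{Coleman}, so that $\det C^x=\det(1-xc)$. The eigenvalues $\neq1$ of $c$
are the same for all tuples with Cartan matrix $C$. The next lemma replaces the
remark, used in \cite{Michel}, that a power of $c$ is central.

\begin{lemma}\label{twist}
In a tuple with finite orbit, let $S$ be a run which is connected for
adjacency, with product $c_S$. There is $k\geq1$, and for each entry $b$
outside $S$ a scalar $\lambda_b$, such that
$$\rc_b(c_S^kv)=\lambda_b\rc_b(v),\qquad \xi(c_S^kr_b)=\lambda_b\,\xi(r_b)$$
for $v$ in the span of the roots of $S$ and $\xi$ in the span of its coroots.
Adjacent entries outside $S$ have the same $\lambda$.
\end{lemma}
\begin{proof}
For some $k$, twisting $S$ by $c_S^k$ conjugates $C$ by a diagonal matrix. The
coefficients inside $S$ do not change, so this matrix is constant on $S$, say
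equal to $1$. Now compare the other coefficients.
\end{proof}

In particular, if $b$ pairs non-trivially with such a $v$ or $\xi$ which is an
eigenvector of $c_S$ for the eigenvalue $\mu$, then $\lambda_b=\mu^k$.

\subsection{Examples}
A reflection of $K^m$ which permutes the coordinate lines either changes the
sign of one coordinate or exchanges two lines. Consider a tuple of such
reflections which is transitive on the lines. If it contains $\nu$ exchanges
and $c$ has $\kappa$ cycles, it defines a covering of the sphere whose genus
$g$ is given by $\nu=m+\kappa-2+2g$. When $g=0$ we call its Cartan matrix
{\it monomial of genus zero}.

The {\it block} $P_k(z)$, of length $k$ and parameter $z\in K^*$, has diagonal
coefficients $2$, coefficients $1+z$ above the diagonal and $1+z^{-1}$ below.
It corresponds to Pochhammer's equation. Writing $\one$ for any matrix filled
with $1$'s, put
$$T_{k,l}(z,w)=\begin{pmatrix}P_k(z)&\one\\ \one&P_l(w)\end{pmatrix}.$$
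Let $B(z)$ be $T_{2,2}(z,-1/z)$ with the lower left $\one$ multiplied by $2$.
Let $L(z)$ be $T_{3,2}(z,-1/z)$ bordered by a last column $(0,0,0,1,-z,2)$ and
a last row $(0,0,0,1,-1/z,2)$.

\begin{definition}
The exceptional matrices are those of the following table, for $z\in K^*$.
Brackets indicate multiplicities.
\end{definition}
$$\begin{array}{c|l|l}
n&\text{matrix}&\text{eigenvalues of }c\\ \hline
4&B(z)&1/z\,[2],\ -z\,[2]\\
4&T_{3,1}(z)&1/z\,[2],\ \omega z,\ \omega^2z\\
5&T_{4,1}(z)&1/z\,[3],\ -z,\ z^2\\
5&T_{3,2}(z,-1/z)&1/z\,[2],\ -z,\ \pm\sqrt{-z}\\
5&T_{3,2}(z,\omega/z)&1/z\,[2],\ z/\omega\,[2],\ -\omega^2\\
6&T_{4,2}(z,1/z^2)&1/z\,[4],\ z^2\,[2]\\
6&T_{4,2}(z,-1/z)&1/z\,[3],\ -z\,[2],\ z\\
6&T_{3,3}(z,-1/z)&1/z\,[2],\ -z\,[2],\ -\omega,\ -\omega^2\\
6&T_{3,3}(z,\omega/z)&1/z\,[3],\ z/\omega\,[3]\\
6&L(z)&1/z\,[2],\ \sqrt{-z}\,[2],\ -\sqrt{-z}\,[2]\\
7&T_{4,3}(z,-1/z)&1/z\,[3],\ -z\,[3],\ 1\\
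8&T_{4,4}(z,-1/z)&1/z\,[4],\ -z\,[4]
\end{array}$$
For $B$, $T_{3,1}$, $T_{4,1}$ and $T_{4,2}(z,1/z^2)$ the matrix $C^z$ has rank
$2$ for general $z$, and these families belong to the known rank $2$ lists. The
other eight have no convolution of rank $\le2$ for general $z$.

\begin{proposition}
If $C$ is monomial of genus zero, a block, or exceptional, then the cyclic
products take finitely many values on its Hurwitz orbit.
\end{proposition}
\begin{proof}
Up to diagonal conjugacy, a monomial tuple amounts to a covering together with
a character of the homology of the punctured covering surface. In genus zero
the character is determined by its values around the punctures. These are
signs, and the {\it weights} of the cycles of $c$, that is, the products of the
coefficients of $c$ along its cycles. As $c$ is preserved, there are finitely
many possibilities. For a block, all the coefficients of $C^z$ are equal, so
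the corresponding tuple is constant and is fixed by $B_n$.

Each exceptional matrix is a principal submatrix of one of
$$T_{4,4}(z,-1/z),\quad B(z),\quad T_{3,3}(z,\omega/z),\quad
T_{4,2}(z,1/z^2),\quad L(z).$$
It suffices to treat these five over $\BZ[\omega][z^{\pm1}]$, with $z$ an
indeterminate, and then to specialize. In $B$ we rescale so that the
off-diagonal blocks are both $\sqrt2\,\one$. All the matrices of the orbit are
then Hermitian for $|z|=1$, and their coefficients lie in
$\BZ[\omega][z^{\pm1}]$ or in $\sqrt2\,\BZ[z^{\pm1}]$. Put
$$z=-e^{-2i\theta},\quad w=-e^{-2i\eta},\quad x=-e^{-2i\phi},\quad
H=-ie^{i\phi}C^x.$$
The matrix $H$ is Hermitian with diagonal $2\sin\phi$, and Hurwitz moves change
it by a congruence. I claim that for all but finitely many $z$ on the unit
circle some $\phi$ makes $H$ positive semidefinite, with $\sin\phi<1$ for $z$
in some open arc.

Grant this, and let $f$ be a non-zero off-diagonal coefficient of a Cartan
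matrix of the orbit. Then $|f|\le2$ on the circle and $|f|<2$ on the arc. Up to
a power of $z$ write $f=a_0+\dots+a_dz^d$, with $|a_0|,|a_d|\ge1$. If $d>0$,
the mean of $f$ over the $d$ points where $a_dz^d/a_0>0$ has modulus
$|a_0|+|a_d|\ge2$ (an averaging due to Visser \cite{Visser}). So $|f|=2$ at
these $d$ equally spaced points. None of them lies in the arc, which bounds
$d$. Since $\sum|a_j|^2\le4$, the function $y=f\bar f$ takes finitely many
values, and Lemma \ref{integral} concludes.

It remains to prove the claim. The part of $H$ which comes from $P_k(z)$ has
determinant $2^k\sin^{k-1}(\phi-\theta)\sin(\phi+(k-1)\theta)$. The matrix
$P_k(z)^x$ sends the vector $((-z)^{k-j})_j$ to $(1+x(-z)^{k-1})\one$, so the
sum of the coefficients of the inverse of that part is
$$Q_k(\theta)=\frac{\sin k\theta}{2\sin\theta\,\sin(\phi+(k-1)\theta)}.$$
If the two diagonal parts for $T_{k,l}$ are positive definite, then $H\ge0$ if
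and only if $Q_k(\theta)Q_l(\eta)\le1$. If $\phi=\eta$ the last $l$ rows are
equal, so it suffices that the first part be positive definite and
$Q_k(\theta)\le2\sin\phi$. These criteria are symmetric in the two blocks.
Except for $T_{3,3}$, complex conjugation reduces us to $0<\theta<\pi/2$. In
each case below, the required definiteness is read off from the determinant
formula.
\begin{itemize}
\item $T_{4,4}$ and $B$. Here $\theta+\eta=\pi/2$, and we may assume
$\theta<\eta$. Take $\phi=\eta$. Then
$Q_4(\theta)=2Q_2(\theta)=2\sin\phi$.
\item $T_{3,3}$. Here $\theta+\eta=\pi/3$, and we may assume
$-\pi/3<\theta<\pi/6$. Take $\phi=\eta$. Then $Q_3(\theta)=2\sin\phi$.
\item $T_{4,2}$. Here $2\theta+\eta=\pi/2$. If $\theta<\pi/6$ take
$\phi=\eta$; then $Q_4(\theta)=2\sin\phi$. If $\theta>\pi/6$ take
$\phi=\theta$; then $Q_2(\eta)=2\sin\phi$.
\item $L$. Here $\theta+\eta=\pi/2$. The row $(1,1)(P_2(w)^x)^{-1}$ is
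proportional to $(-1/w,1)$, which kills the column $(1,1/w)$. So the Schur
complement of the middle block splits, and the conditions are
$Q_3(\theta)Q_2(\eta)\le1$ and $Q_2(-\eta)\le2\sin\phi$. If $\theta<\pi/3$
both are equalities for $\phi=(\pi-\theta)/2$. If $\theta>\pi/3$ take
$\phi=\theta$; then $Q_2(\eta)=\sin\theta$ and
$Q_2(-\eta)=-\sin\theta/\cos2\theta$ are both at most $2\sin\phi$.\qedhere
\end{itemize}
\end{proof}

\subsection{Transcendental pairs}
In this subsection all tuples consist of reflections and have finite orbit.
Call a subtuple $(s,s')$ a {\it transcendental pair} if $Y=y(s,s')$ is
transcendental. Write $Y=(1+z)(1+z^{-1})$. There are vectors $e,e'$ and forms
$\ec,\ec'$ dual to them such that, after rescaling,
$$r_s=e-e',\quad \rc_s=\ec-\ec',\qquad r_{s'}=e-ze',\quad
\rc_{s'}=\ec-z^{-1}\ec'.$$
We call $e$ and $e'$ the {\it axes} of the pair. Both $s$ and $s'$ exchange
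their lines, and $d=ss'$ multiplies them by $z$ and $z^{-1}$. Exchanging the
axes amounts to inverting $z$. An entry $b$ {\it touches} $e$ if
$(\ec(r_b),\rc_b(e))\ne(0,0)$, and we put $y(e,b)=\ec(r_b)\rc_b(e)$.

\begin{lemma}\label{triple}
A third entry $b$ touches at most one axis, so that $y(s,b)=y(s',b)$. If it
touches $e$, this number is $y(e,b)$ and belongs to $\{1,2,Y\}$. If it is $Y$,
then a block of length $3$ and parameter $z^{\pm1}$ occurs.
\end{lemma}
\begin{proof}
Moving $b$ after the pair conjugates it by $s'$ or by $d$, so we may assume
that the order is $(s,s',b)$. The first assertion follows from Lemma
\ref{twist}. It implies, for the Cartan matrix of this triple,
\begin{equation}\label{cyc}
C_{12}C_{23}C_{31}+C_{13}C_{32}C_{21}=y(s,s')\,y(s,b).
\end{equation}
Let $b$ touch $e$, and put $\alpha=\ec(r_b)$, $\beta=\rc_b(e)$,
$y=\alpha\beta$. If $y$ is transcendental, the first assertion applied to the
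pair $(s',b)$ gives $y=Y$, and the triple is $P_3(z)$.

Let $y$ be algebraic and different from $1$. The triple $(s,bs's^{\,0}b,b)$,
that is $(s,bs'b,b)$, has $C_{12}=1+z-y$, $C_{21}=1+z^{-1}-y$,
$C_{13}=-C_{23}=\alpha$ and $C_{31}=-C_{32}=\beta$. Hence
\begin{equation}\label{newy}
y(s,bs'b)=Y(1-y)+y^2,
\end{equation}
which is transcendental. As $(s,b,bs'b)$ occurs, $b$ touches at most one axis
of this new pair, and (\ref{cyc}) holds for it. This reads $y(2-y)(Y-y)=0$. It
remains to exclude $y=0$. In that case the new pair has matrix $P_2(z)$. If
$\alpha\ne0$, touching only one of its axes requires
$C_{23}/C_{13}\in\{1,z^{-1}\}$, whereas this ratio is $-1$. The case
$\beta\ne0$ is similar.
\end{proof}

\begin{lemma}\label{block}
Let $b$ come after a block $(s_1,\dots,s_k)$ with $k\ge3$ and $z$
transcendental. Then $\rc_b(r_i)$ and $\rc_i(r_b)$ do not depend on $i$. Either
they vanish, or $y(s_i,b)=1$, or $b$ extends the block.
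\end{lemma}
\begin{proof}
We may assume that $k=3$ and that $b$ is adjacent to the block. The $r_i-r_j$
and $\rc_i-\rc_j$ are eigenvectors of $s_1s_2s_3$ for $z^{-1}$, and
$f=z^2r_1-zr_2+r_3$ is one for $-z^2$. By Lemma \ref{triple} the $\rc_b(r_i)$
are non-zero and $\rc_b(r_{i+1})/\rc_b(r_i)\in\{1,z\}$. In all four cases
$\rc_b(f)\neq0$, so Lemma \ref{twist} gives the first assertion. If
$y(s_i,b)=2$, then $y(s_1,bs_3b)=4-Y$ by (\ref{newy}). Since
$(s_1,s_2,b,bs_3b)$ occurs, this contradicts Lemma \ref{triple}.
\end{proof}

\subsection{The main theorem}
\begin{theorem}
Let $(s_1,\dots,s_n)$ be an irreducible tuple of reflections over $K$. Assume
either that $K$ has characteristic $p>3$ and the group generated is infinite,
or that $K$ has characteristic $0$ and $c$ has an eigenvalue which is not a
root of unity. Then the Hurwitz orbit is finite up to conjugacy if and only if
it contains a tuple whose Cartan matrix is monomial of genus zero, a block, or
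exceptional. In particular, only the first two cases arise for $n\ge9$.
\end{theorem}
\begin{proof}
The Proposition gives one direction. Assume that the orbit is finite. If no
transcendental pair occurs, all the cyclic products are algebraic by Lemma
\ref{integral}. The eigenvalues of $c$ are then algebraic, and in
characteristic $p$ the group is finite. We treat the case where a
transcendental pair occurs in parts A and B, and the remaining case of
characteristic $0$ in part C.

\medskip\noindent{\bf A.} {\it Assume that no block of length $3$ with
transcendental parameter occurs.} Thus $y(e,b)\in\{1,2\}$ whenever an entry $b$
touches an axis $e$.

Call {\it star} a tuple $T=(s,s',b_1,\dots,b_m)$ of the following kind. The
pair $(s,s')$ is transcendental. Its axes $e_0=e$, $e_{0'}=e'$ and their forms
are completed by $e_j,\ec_j$ ($1\le j\le m$) to a system with
$\ec_i(e_j)=\delta_{ij}$. Each $b_j$ has root $e_p-e_j$ and coroot
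$\ec_p-\ec_j$, where $p=p(j)$ is $0$ or $0'$. The indices thus fall into two
{\it sides} $I\ni0$ and $I'\ni0'$. The product $c_T$ permutes cyclically the
lines of each side, with weights $z$ and $z^{-1}$. So by twisting $T$ and
rescaling we can make any $e_j$ play the role of $e_0$.

Choose an element of the orbit which begins with a star, with $m$ maximal. For
a later entry $b$ put $\alpha_j=\ec_j(r_b)$, $\beta_j=\rc_b(e_j)$ and
$y_j=\alpha_j\beta_j$. The {\it support} of $b$ is the set of $j$ with
$(\alpha_j,\beta_j)\ne(0,0)$. On it $y_j\in\{1,2\}$, and by Lemma \ref{twist}
applied to $T$ it lies in one side.

\smallskip\noindent{\bf A1.} {\it If the support is not empty, it is either one
index with $y_j=2$, or two indices with $y_j=y_k=1$.}

Suppose that it contains $0$ and $k\neq0$, and put $u=\beta_0\alpha_k$. Then
$$y(b_k,b)=y_0+y_k-u-y_0y_k/u.$$
Moving $(s,s')$ to the end of $T$ replaces each $b_j$ by $db_jd^{-1}$, which
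amounts to replacing $e_0$ by $ze_0$ and $u$ by $zu$. In one of these two
tuples the pair $(b_k,b)$ is transcendental; we work in that one. Lemma
\ref{triple} for this pair gives $y_0=y(s,b)=y(s,b_k)=1$. So all the $y_j$ on
the support are $1$. Suppose that $l$ is a third index in the support. Each of
$b_l$ and $b_kb_lb_k$ occurs together with $b_k$ and $b$, and has $y=1$ with
$b_k$, hence with $b$. Then $\beta_0/\beta_l$ and $\beta_k/\beta_l$ are
algebraic, hence so is $y(b_k,b)$, a contradiction.

Finally, suppose that the support is $\{0\}$ and $y_0=1$. Scale so that
$\alpha_0=\beta_0=1$. Then $e_{m+1}=e_0-r_b$ and $\ec_{m+1}=\ec_0-\rc_b$ make
$(T,b)$ a larger star. This proves A1.

\smallskip
Write $r_b=\sum\alpha_je_j+r^\circ$ and $\rc_b=\sum\beta_j\ec_j+\rc^\circ$. By
A1, if the support is not empty the two sums are the root and coroot of a sign
change or of an exchange. For such a $b$, let $g$ be another entry after $T$.
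We want to show that
\begin{equation}\label{rad}
\rc_g(r^\circ)=\rc^\circ(r_g)=0.
\end{equation}
Since $b$ fixes $r^\circ$ and $\rc^\circ$, we may assume that $g$ comes after
$b$. We also assume that $0$ is in the support of $b$, and we put
$\alpha=\ec(r_g)$, $\beta=\rc_g(e)$.

\smallskip\noindent{\bf A2.} {\it If $y_0=2$, then either (\ref{rad}) holds or
$(s,s',b,g)$ has matrix $B(z)$.}

Scale so that $r_b=e+r^\circ$ and $\rc_b=2\ec+\rc^\circ$. The product $db$
fixes $r^\circ$ and $\rc^\circ$. It has eigenvalue $z^{-1}$ on $e'$ and $\ec'$,
and eigenvalue $-z$ on $(1+z)e+2r^\circ$ and $(1+z)\ec+z\rc^\circ$. If
(\ref{rad}) fails, then by Lemma \ref{twist} the entry $g$ pairs trivially with
these last four elements. So it touches $e$. Scaling to $\alpha=1$ we get
$\rc_b(r_g)=1-z^{-1}$ and $\rc_g(r_b)=\beta(1-z)/2$, with $\beta\in\{1,2\}$.
Thus $(b,g)$ is a transcendental pair, and $\beta=y(s,g)=y(s,b)=2$. This is
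$B(z)$.

\smallskip\noindent{\bf A3.} {\it If $B(z)$ occurs, then $n=4$.}

Write this subtuple as $(S_0,S_1)$, where $S_0,S_1$ are transcendental pairs,
and let $g$ be a later entry. Exchanging the two pairs repeatedly, in both
directions, gives subtuples $(S_j,S_{j+1},g)$ for $j\in\BZ$. In each of them
both entries of $S_{j+1}$ touch one axis of $S_j$, with $y=2$. Let $t_j$ be the
value of $y(\cdot,g)$ on this axis and $t'_j$ its value on the other one. Apply
the argument of A2 to $(S_j,b,g)$ with $b$ in $S_{j+1}$. As $y(b,g)$ is
algebraic, (\ref{rad}) holds, whence $t_{j+1}+t'_{j+1}=y(b,g)=2t_j$. If
$t_j\ne0$ we get $t_j=2t_{j-1}=4t_{j-2}$, with all three of
$t_j,t_{j-1},t_{j-2}$ in $\{1,2\}$. This is impossible in characteristic
$\ne2,3$. So all the $t_j$ and $t'_j$ vanish, and no later entry is adjacent to
$(S_0,S_1)$. By irreducibility there is no later entry.

\smallskip\noindent{\bf A4.} {\it If the support of $b$ is $\{0,k\}$, then
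(\ref{rad}) holds.}

Put $\tau=b_k$. We may assume that $(\tau,b)$ is transcendental. Indeed,
otherwise $(\tau',b)$ is transcendental for $\tau'=d\tau d^{-1}$, and we
replace $(s,s',\tau)$ by the equivalent star
$(\tau's\tau',\tau's'\tau',\tau')$. Scale so that $r_b=e-we_k+r^\circ$; then
$w$ is transcendental. Put $\rho=r^\circ/(1-w)$ and
$\roc=\rc^\circ/(1-w^{-1})$. Then $(e+\rho,\ec+\roc)$ is an axis of $(\tau,b)$,
with eigenvalue $w$. Move $(\tau,b)$ across $s'$, then across $s$; or move
$(s,s')$ across $(\tau,b)$. This gives three more axes,
$$(ze'+\rho,\ z^{-1}\ec'+\roc),\qquad (ze+\rho,\ z^{-1}\ec+\roc),\qquad
(e+(1-w)\rho,\ \ec+(1-w^{-1})\roc),$$
in tuples which still contain $g$.

Put $\epsilon=\rc_g(\rho)$ and $\epsilon'=\roc(r_g)$, and suppose that they are
not both zero. The entry $g$ does not touch both $e$ and $e'$. So one of the
axes $e+\rho$, $ze'+\rho$ gives $\epsilon\epsilon'\in\{1,2\}$. The axes $e$,
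$e+\rho$ and $ze+\rho$ now show that
$$\alpha\beta,\qquad \beta\epsilon'+\alpha\epsilon,\qquad
z\beta\epsilon'+z^{-1}\alpha\epsilon$$
are algebraic. By the first two, $\beta\epsilon'$ and $\alpha\epsilon$ are
algebraic, and by the third $\alpha=\beta=0$. The last axis then has
$y=(1-w)(1-w^{-1})\epsilon\epsilon'$, which is transcendental, a contradiction.

\smallskip\noindent{\bf A5.} {\it Conclusion of part A.} If $B(z)$ occurs we
are done by A3. Otherwise (\ref{rad}) always holds. The entries with empty
support are then not adjacent to the others, so there are none. Moreover $C$
is unchanged if we drop all the $r^\circ$ and $\rc^\circ$. So we may assume
that the tuple is monomial, and its genus is the sum of the genera of the two
sides.

Suppose that the side $I$ has positive genus. Two sequences of transpositions
which generate a symmetric group, and have the same length and the same
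product, are Hurwitz equivalent \cite{Kluitmann}. Our sequence can be shortened
by two terms while keeping its product and transitivity, so it is equivalent to
a sequence beginning with three copies of some $(0\,k)$. Hence a subtuple
$(s,s',\tau_1,\tau_2,\tau_3)$ occurs in which each $\tau_i$ exchanges the lines
of $e_0$ and $e_k$. One of $(\tau_1,\tau_2)$ and $(d\tau_1d^{-1},\tau_2)$ is a
transcendental pair, and $\tau_3$ touches both its axes $e_0$ and $e_k$. This
contradicts Lemma \ref{triple}. So the genus is zero.

\medskip\noindent{\bf B.} {\it Assume that a block of length $3$ with
transcendental parameter $z$ occurs, and that the whole tuple is not a block.}
By Lemma \ref{block} applied to a maximal block, $T_{3,1}(z)$ occurs.

We now compute with the irreducible tuple of pseudo-reflections given by $C^z$.
The words adjacent, block and axis, and the function $y$, still refer to $C$;
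thus $y(g,h)=z^{-1}\rc_g(r_h)\rc_h(r_g)$. By Lemma \ref{block} the members of
the block become equal. So the tuple may be taken to begin with
$$F=(a,a,a,b),\qquad \rc_a(r_a)=\rc_b(r_b)=1+z,\quad \rc_a(r_b)=1,\quad
\rc_b(r_a)=z.$$
One checks that $aba=bab$. Put $a_0=a$, $a_1=b^{-1}ab$ and $a_2=aa_1a^{-1}$,
with roots and coroots
\begin{align*}
\rho_0&=r_a,&\rho_1&=r_a-r_b,&\rho_2&=\rho_1-z\rho_0,\\
\roc_0&=\rc_a,&\roc_1&=\rc_a-\rc_b,&\roc_2&=\roc_1-z^{-1}\roc_0.
\end{align*}
By the braid relation, conjugation by $a^3b$ permutes $a_0,a_1,a_2$ cyclically.
So twisting $F$ {\it shifts} the indices, which we read modulo $3$. We also
note that
\begin{equation}\label{acube}
a^3r_b=-(\rho_2+z^2\rho_0),\qquad \rc_b\circ a^{-3}=-(\roc_2+z^{-2}\roc_0).
\end{equation}

\smallskip\noindent{\bf B1.} {\it Labels.} Let $g$ be a later entry adjacent to
$F$, and put $\ell(g)=\rc_g(\rho_0)/\rc_g(\rho_1)$. By Lemma \ref{block} each
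$y(a_i,g)$ is $0$, $1$ or $Y$, and it is $0$ only if
$\rc_g(\rho_i)=\roc_i(r_g)=0$.

Suppose that $y(a,g)=Y$. By Lemma \ref{block} applied to $(a,a,a,g,g^{-1}bg)$,
the entry $g$ pairs with the roots and coroots of $F$ exactly as $a$ does. The
same holds for each $a_i$, and we then give $g$ the label $J_i$. Otherwise at
most one $y(a_i,g)$ vanishes, and if one does we give $g$ the label $H_i$. In
the remaining case all three are $1$. This forces
$(1-z\ell)(1-(z\ell)^{-1})=1$, and we give $g$ the label $G_\omega$, where
$z\ell=-\omega$. The label is determined by $\ell$:
$$\begin{array}{c|ccccccc}
&J_0&J_1&J_2&H_0&H_1&H_2&G_\omega\\ \hline
\ell&1+1/z&1/(1+z)&-1/z^2&0&\infty&1/z&-\omega/z
\end{array}$$
Call $J_2$, $H_2$ and $G_\omega$ the {\it standard} labels; any label can be
made standard by a shift. If $g$ has a standard label, put $w=-\ell(g)$ and
scale so that $\rc_a(r_g)=1$. Then $\rc_b(r_g)=1+w$ and
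$\rc_g(r_b)=z(1+w^{-1})$. So $(F,g)$ has matrix $T_{3,2}(z,w)$, and $(b,g)$ is
a transcendental pair.

By Lemma \ref{triple}, an entry $h$ after $g$ which is not adjacent to $F$ is
not adjacent to $g$ either. The same holds if $h$ comes before $g$, since
$hgh^{-1}$ has the same label as $g$. By irreducibility, every entry after $F$
therefore has a label.

\smallskip\noindent{\bf B2.} {\it Let $g$ have a standard label and let $h$
come after $g$.} Since $\ell(h)\ne1$, the entry $h$ is adjacent to $b$, so it
touches an axis of $(b,g)$. Call $h$ {\it inner} if it touches the same axis as
$a$, that is, if $\rc_h(r_g)=\rc_h(r_b)$. Otherwise $\rc_h(r_g)=w\rc_h(r_b)$
and we call $h$ {\it outer}. An outer $h$ is not adjacent to $a$, by Lemma
\ref{twist}, so its label is $H_0$.

Let $h$ be inner. If its label is standard, it is the label of $g$, because
$y(b,h)$ is then transcendental and so equals $y(b,g)$. Twisting $(F,g)$
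amounts to replacing $\rc_h$ by $\rc_h\circ a^3bg$. The new entry is again
inner, as $r_b-r_g$ is an eigenvector of $a^3bg$. Modulo $r_b-r_g$, the product
$bg$ sends $r_a$ to $r_a-z(1-w)r_b$ and $r_b$ to $zw\,r_b$. By (\ref{acube}),
$\ell=\ell(h)$ is therefore replaced by
$$\ell'=1-w-\frac{wz^2\ell}{1-z\ell}.$$
The values of $\ell'$ are as follows; those which are labels are written as
such.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
h&g=J_2,\ w=1/z^2&g=H_2,\ w=-1/z&g=G_\omega,\ w=\omega/z\\ \hline
J_0&J_0&H_0&1+\omega\\
H_0&1-1/z^2&J_0&1-\omega/z\\
J_1&J_2&1+z+1/z&1-\omega z-\omega/z\\
H_1&1+1/z-1/z^2&H_2&1+\omega-\omega/z\\
\text{as }g&\frac{z^3+z^2-1}{z^2(1+z)}&H_1&G_\omega
\end{array}$$
All the iterates must be labels. So an inner $h$ is $J_0$ when $g$ is $J_2$, one
of $J_0,H_0,H_1,H_2$ when $g$ is $H_2$, and $G_\omega$ when $g$ is $G_\omega$.
In particular a $G$ never comes after an $H$. If $h$ is outer, then $ghg^{-1}$
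has coroot $\rc_h-z^{-1}\rc_h(r_g)\rc_g$, which kills $\rho_1$, so it has label
$H_1$. Since $(F,ghg^{-1},g)$ occurs, $g$ is not a $G$. Shifting, we get the
following rules:
\begin{itemize}
\item after $J_i$ can come only $J_{i+1}$ or $H_{i+1}$;
\item after $H_i$ can come only $J_{i+1}$ or some $H_j$;
\item after $G_\omega$ can come only $G_\omega$.
\end{itemize}
Moreover, entries with a common standard label are inner to one another, so
together with $b$ they form a block of parameter $w$.

\smallskip\noindent{\bf B3.} {\it Suppose that a block of length $k\ge4$ with
transcendental parameter occurs.} Take it maximal and build $F$ from it, moving
its last $k-3$ members after the entry adjacent to it. These members have label
$J_0$, so $k=4$ by the first rule. Shift so that the first entry $g$ after $F$
has label $J_1$. By the rules, the remaining entries are either a single $J_2$
or all $H_2$. With $b$ they form a block, whose length $l$ is at most $4$.
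Replacing $(b,g)$ by $(bgb^{-1},b)$ restores the fourth $a$. We obtain
$T_{4,2}(z,1/z^2)$, or $T_{4,l}(z,-1/z)$ with $1\le l\le4$.

\smallskip\noindent{\bf B4.} {\it Suppose that no such block occurs.} Then no
label $J$ ever appears. If there is a $G_\omega$, all the labels are
$G_\omega$, and we have $T_{3,l}(z,\omega/z)$ with $l=2$ or $3$. So let all the
labels be $H$'s.

Suppose that $T_{3,3}(z,-1/z)=(F,g,g')$ occurs, and that there is a further
entry $h$. By Lemma \ref{block}, $h$ is inner. If it is $H_0$, twisting $(F,g)$
turns it into $J_0$. If it is $H_2$, it extends the block $(b,g,g')$. If it is
$H_1$, then $y(a^3ba^{-3},h)=(1-z)(1-z^{-1})$ by (\ref{acube}), so $h$ extends
the block obtained by moving $(b,g,g')$ to the front. All three cases are
excluded, so $n=6$.

Suppose finally that $T_{3,3}(z,-1/z)$ does not occur. By the table, an $H_2$
cannot then be followed by an inner entry. So each $H_i$ can be followed only
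by an outer $H_{i+1}$, and there are at most two entries after $F$. We obtain
$T_{3,1}(z)$, $T_{3,2}(z,-1/z)$ or $L(z)$.

\medskip\noindent{\bf C.} {\it Let $K$ have characteristic $0$, and let $\mu$
be an eigenvalue of $c$ which is not a root of unity.} We deform the tuple,
following the idea of Grothendieck's monodromy theorem as it is used in
\cite{EK}. Let $X$ be the affine variety over $\BQ$ whose coordinates are the
cyclic products. Let $\Gamma\subset B_n$ be the stabilizer of our point
$[C]\in X$, and let $X^\Gamma$ be its fixed locus.

View the tuple as a representation $R$ of the free group $F_n$, the fundamental
group of the affine line minus $n$ rational points. A finitely generated domain
of characteristic $0$ embeds in $\BZ_q$ for some prime $q$ \cite{Cassels}. So
we may assume that $R$ and $\mu^{\pm1}$ are defined over $\BZ_q$, and $R$ then
extends to the profinite completion $\hat F_n$. Let $\Pi$ be the fundamental
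group of the space of $n$ unordered points and one further point on the line;
it is an extension of $B_n$ by $F_n$. The group $\Gal(\bar\BQ/\BQ)$ acts
continuously on $\hat\Pi$ and preserves $\hat F_n$. An element $\sigma$ sends
the loop around each puncture, including $\infty$, to a conjugate of its
$\chi(\sigma)$-th power, where $\chi$ is the cyclotomic character (cf.\
\cite[Lemma 2.1]{EK}).

The character of $R$ is invariant under the preimage of $\Gamma$ in $\Pi$,
hence under its closure. This closure is open in $\hat\Pi$, so it is preserved
by an open subgroup of the Galois group. For $\sigma$ in that subgroup,
$R\circ\sigma$ is thus a tuple of reflections defining a point of
$X^\Gamma(\BZ_q)$. This point tends to $[C]$ as $\sigma\to1$, and its Coxeter
element has the eigenvalue $\mu^{\chi(\sigma)}$, which takes infinitely many
values on every neighbourhood of $1$. Hence the characteristic polynomial of
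$c$ is not constant on some irreducible component of $X^\Gamma$ through $[C]$.

The generic point of this component is an irreducible tuple with finite orbit
whose Coxeter element has a transcendental eigenvalue. By parts A and B, some
braid takes it into one of our families. Each family is the image in $X$ of a
torus under a finite morphism. Indeed, $z+z^{-1}=C_{12}C_{21}-2$ for blocks and
exceptional matrices, and in the monomial case the weights, whose product is
$\pm1$, are integral over the coefficients of the characteristic polynomial of
$c$. So the families are closed, and the same braid takes $[C]$ into the same
family.
\end{proof}

In positive characteristic, the statement of \cite{Humphries,Michel} therefore
needs no symmetry.

\begin{corollary}
In characteristic $p>3$, an irreducible tuple of reflections whose Hurwitz
orbit is finite, as a set of tuples, generates a finite group.
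\end{corollary}
\begin{proof}
A power of $c$ is central, hence scalar, and $\det c=\pm1$; so $c$ has finite
order. If the group were infinite, the tuple would belong to one of our
families. But the parameter $z$, or the weights, would be algebraic, since
$1/z$ is an eigenvalue of $c$ and the weights are powers of eigenvalues. The
tuple would then be defined over a finite field.
\end{proof}

\begin{corollary}
Let $(g_1,\dots,g_n)$ be an irreducible tuple of pseudo-reflections in
$\GL_r(\BC)$, with $r<n$, having a common determinant $t$ which is not a root
of unity. Its Hurwitz orbit is finite up to conjugacy if and only if it
contains a tuple with Cartan matrix $C^{-t}$, where $C$ is as in the theorem.
If the orbit is finite, $g_1\cdots g_n$ is scalar and $2\le r\le n-2$, then
$(n,r)$ is one of
$$(4,2),\quad(6,2),\quad(6,3),\quad(6,4),\quad(8,4),$$
and all these cases arise.
\end{corollary}
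\begin{proof}
Write the Cartan matrix as $C^{-t}$. It has rank $r<n$, so $-1/t$ is an
eigenvalue of $c$ and the theorem applies. If the product is scalar, $c$ has
exactly two eigenvalues, of multiplicities $n-r$ and $r$, and neither is a root
of unity. This excludes blocks. It also excludes monomial matrices: the absence
of the eigenvalue $1$ leaves at most two cycles, and the characteristic
polynomial would be $(X^2-u)^2$ with $u^2=1$. The table leaves $B(z)$,
$T_{4,2}(z,1/z^2)$, $T_{3,3}(z,\omega/z)$ and $T_{4,4}(z,-1/z)$. For these, the
equalities in the proof of the Proposition show that the ranks of $C^z$ and
$C^w$ add up to $n$ for general $z$. So $c$ is diagonalizable, and both
convolutions have scalar product.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Boalch} P.~Boalch, ``From Klein to Painlev\'e via Fourier, Laplace and
Jimbo'', {\sl Proc. London Math. Soc. \bf 90} (2005), 167--208.
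\bibitem{BLM} S.~Bronstein, T.~Le Fils and A.~Maret, ``Pure mapping class group
fixed points in $\mathrm{PU}(2,1)$'', arXiv:2611.09874.
\bibitem{BM} S.~Bronstein and A.~Maret, ``Tykhyy's conjecture on finite mapping
class group orbits'', arXiv:2409.04379.
\bibitem{Cassels} J.~W.~S.~Cassels, ``An embedding theorem for fields'',
{\sl Bull. Austral. Math. Soc. \bf 14} (1976), 193--198.
\bibitem{Coleman} A.~J.~Coleman, ``Killing and the Coxeter transformation of
Kac-Moody algebras'', {\sl Invent. Math. \bf 95} (1989), 447--478.
\bibitem{CM} G.~Cousin and D.~Moussard, ``Finite braid group orbits in
$\mathrm{Aff}(\BC)$-character varieties of the punctured sphere'',
arXiv:1604.04234.
\bibitem{DR} M.~Dettweiler and S.~Reiter, ``An algorithm of Katz and its
application to the inverse Galois problem'', {\sl J. Symbolic Comput. \bf 30}
(2000), 761--798.
\bibitem{Diarra} K.~Diarra, ``Construction et classification de certaines
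solutions alg\'ebriques des syst\`emes de Garnier'', {\sl Bull. Braz. Math.
Soc. \bf 44} (2013), 129--154.
\bibitem{DM} B.~Dubrovin and M.~Mazzocco, ``Monodromy of certain Painlev\'e-VI
transcendents and reflection groups'', {\sl Invent. Math. \bf 141} (2000),
55--147.
\bibitem{EK} H.~Esnault and M.~Kerz, ``Local systems with quasi-unipotent
monodromy at infinity are dense'', arXiv:2101.00487.
\bibitem{Humphries} S.~P.~Humphries, ``Finite Hurwitz braid group actions on
sequences of Euclidean reflections'', {\sl J. Algebra \bf 269} (2003),
556--588.
\bibitem{Kluitmann} P.~Kluitmann, ``Hurwitz action and finite quotients of
braid groups'', {\sl Contemp. Math. \bf 78} (1988), 299--325.
\bibitem{LLL} Y.~H.~J.~Lam, A.~Landesman and D.~Litt, ``Finite braid group
orbits on $\mathrm{SL}_2$-character varieties'', arXiv:2308.01376.
\bibitem{LT} O.~Lisovyy and Y.~Tykhyy, ``Algebraic solutions of the sixth
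Painlev\'e equation'', {\sl J. Geom. Phys. \bf 85} (2014), 124--163.
\bibitem{Michel} J.~Michel, ``Hurwitz action on tuples of Euclidean
reflections'', {\sl J. Algebra \bf 295} (2006), 289--292.
\bibitem{Stefanov} A.~Stefanov, ``Finite orbits of the braid group action on
sets of reflections'', arXiv:math-ph/0409026.
\bibitem{Vinberg} E.~B.~Vinberg, ``Discrete linear groups generated by
reflections'', {\sl Math. USSR Izv. \bf 5} (1971), 1083--1119.
\bibitem{Visser} C.~Visser, ``A simple proof of certain inequalities concerning
polynomials'', {\sl Nederl. Akad. Wetensch. Proc. \bf 48} (1945), 276--281.
\end{thebibliography}
\end{document}
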